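\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\def\pf{\noindent{\bf Proof. }}
\def\epf{\hfill$\Box$\medskip}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\CP{\mathbb{CP}}
\numberwithin{equation}{section}

\begin{document}
\title{Locally polynomially integrable hypersurfaces: counterexamples, algebraicity and rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A strictly convex $C^\infty$ hypersurface $M\subset\R^n$ is locally polynomially integrable if the volumes of its small sections parallel to any tangent hyperplane are polynomial in the distance to that hyperplane. Agranovsky conjectured that $M$ must then be a quadric. We disprove the conjecture in every odd dimension $n\ge3$. We then prove that $M$ is always algebraic of degree at most $2^{n-1}$, and that $M$ is a quadric as soon as it has contact of order higher than four with a quadric at one point. Both numbers are optimal. We give a necessary and sufficient homological condition for integrability in all odd dimensions, and a complete classification in $\R^3$: the integrable surfaces are the strictly convex pieces of quadrics and of Steiner quartics.
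\end{abstract}

\section{Introduction}

A body in $\R^n$ is {\it polynomially integrable} \cite{Ag} if, for each direction $\xi$, the volume of its section by the hyperplane $\langle x,\xi\rangle=p$ is a polynomial in $p$ as long as the hyperplane meets the body. Among bodies with smooth boundary, only ellipsoids in odd dimensions have this property \cite{Ag,KMY}.

The notion comes from Arnold's problem on bodies whose cut-off volumes depend algebraically on the cutting hyperplane \cite{Ar}. Vassiliev \cite{Vas1} showed that no smooth body of this kind exists in even dimensions, and in \cite{Vas2} he studied a local version of the problem. Recently Shan \cite{Sh} proved that in odd dimensions every smooth convex body of this kind is an ellipsoid.

Agranovsky \cite{Ag2} carried polynomial integrability over to open strictly convex hypersurfaces, where only sections close to tangent hyperplanes are available. He conjectured that quadrics are again the only examples; see also \cite[Section 5]{ABKVY}. His main theorem states that a real analytic integrable hypersurface is an elliptic paraboloid, provided that at some non-degenerate point it has contact of order higher than four with its osculating paraboloid. We know of no later progress on the conjecture.

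In this article we show that the conjecture is false, and we determine what is true in its place. The theorem of \cite{Ag2} extends to all quadrics and all $C^\infty$ hypersurfaces, but its contact hypothesis cannot be weakened. Without that hypothesis the hypersurface is still algebraic, and in $\R^3$ we find all the possibilities.

\section{Definitions and main results}

Throughout, $n\ge3$, $d=n-1$ and $x=(x',x_n)\in\R^d\times\R$. We denote by $M\subset\R^n$ a connected $C^\infty$ hypersurface without boundary which is {\it strictly convex}: near each point it is, after a rigid motion, the graph of a strictly convex function. A point is {\it non-degenerate} if the Gaussian curvature there is not zero. The Gauss map is locally injective, hence open, so non-degenerate points are dense by Sard's theorem.

Let $\nu_a$ be the inward unit normal at $a\in M$. For small $t>0$ the hyperplane $T_aM+t\nu_a$ cuts off a small cap around $a$. Let $A^a_M(t)$ be the $d$-dimensional volume of the base of this cap.

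\begin{definition}[\cite{Ag2}]
$M$ is locally polynomially integrable if for every $a\in M$ the function $A^a_M$ is a polynomial on some interval $(0,\varepsilon_a)$.
\end{definition}

No uniformity in $a$ is assumed, either of $\varepsilon_a$ or of the degree. For brevity we call such $M$ {\it integrable}.

It is convenient to work with a graph $x_n=f(x')$, where $f$ is strictly convex near the closure of a ball $B\subset\R^d$. We identify $b\in B$ with $a=(b,f(b))$ and put
$$
\begin{aligned}
\varphi_b(y)&=f(y)-f(b)-\langle\nabla f(b),y-b\rangle,\\
V_b(t)&={\rm vol}_d\{y\in B:\varphi_b(y)\le t\}.
\end{aligned}
$$
Then $A^a_M(t)=wV_b(wt)$ with $w=(1+|\nabla f(b)|^2)^{1/2}$. So integrability means that each $V_b$ is a polynomial for small $t>0$. At a non-degenerate point $V_b(t)\sim ct^{d/2}$ with $c>0$, which forces $n$ to be odd.

\begin{conjecture}[\cite{Ag2}]\label{C:conj}
Every integrable hypersurface is contained in a quadric.
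\end{conjecture}

A {\it quadratic parametrization} of $M$ is a diffeomorphism from a domain in $\R^d$ onto $M$ of the form $(q_1/q_0,\dots,q_n/q_0)$, where the $q_i$ are real polynomials of degree at most two.

\begin{theorem}\label{T:ex}
Let $n$ be odd. If $M$ has positive Gaussian curvature and admits a quadratic parametrization, then $M$ is integrable. Conjecture \ref{C:conj} fails for every odd $n\ge3$, even among boundaries of closed unbounded convex sets.
\end{theorem}

We call $M$ {\it algebraic} if a non-zero polynomial vanishes on it. We use the fact that a $C^\infty$ hypersurface contained in an algebraic hypersurface is real analytic \cite[Ch.~VI, Prop.~3.11]{Mal}. Thus, by the identity theorem, the Zariski closure $X\subset\CP^n$ of an algebraic $M$ is an irreducible hypersurface.

\begin{theorem}\label{T:main}
Let $M$ be integrable. Then $M$ is real analytic, all its points are non-degenerate, and the following hold.
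\begin{enumerate}
\item[(a)] If $P$ is a polynomial of degree at most $k$ and $P|_M=O(|x-a|^{2k+1})$ at one point $a\in M$, then $P$ vanishes on $M$.
\item[(b)] $M$ is algebraic and $\deg X\le2^{n-1}$.
\end{enumerate}
The bound in (b) is attained for every odd $n$.
\end{theorem}

A quadric $\{P=0\}$, $\deg P=2$, has {\it contact of order higher than $m$} with $M$ at $a$ if $P|_M=O(|x-a|^{m+1})$. The case $k=2$ of (a) gives the first assertion below.

\begin{corollary}\label{C:quadric}
If an integrable hypersurface has contact of order higher than four with a quadric at one point, then it is contained in that quadric. For every odd $n$ this fails with ``three'' in place of ``four'', even for the osculating paraboloid.
\end{corollary}

This contains the main theorem of \cite{Ag2}. It requires neither analyticity nor non-degeneracy, and it covers ellipsoids and hyperboloids.

For algebraic $M$, fix a desingularization $\pi:Y\to X$, that is, a birational morphism from a smooth projective variety. For a hyperplane $H$ write $Y_H=\pi^{-1}(H)$. A statement holds for {\it generic} $a\in M$ if it holds outside a proper algebraic subset of $X$. For generic $a$ and small $t>0$, the complexification $H$ of $T_aM+t\nu_a$ has smooth $Y_H$ (Lemma \ref{L:generic}). The boundary of the small cap then lifts to a sphere $\delta\subset Y_H$ of dimension $n-2$, the {\it vanishing cycle}.

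\begin{theorem}\label{T:crit}
Let $n$ be odd. Then $M$ is integrable if and only if it is algebraic and $\delta=0$ in $H_{n-2}(Y_H;\Q)$ for generic $a$. In that case $\deg A^a_M\le n-1$ for all $a\in M$.
\end{theorem}

A {\it Steiner surface} is a quartic in $\CP^3$ which is the birational image of $\CP^2$ under a map given by four quadratic forms without common zeros.

\begin{theorem}\label{T:R3}
A connected strictly convex $C^\infty$ surface in $\R^3$ is integrable if and only if it is contained in a quadric or in a Steiner surface.
\end{theorem}

\subsection{Plan of the proof}

Theorem \ref{T:ex} and the optimality statements are proved by direct computation in Section \ref{S:ex}.

Section \ref{S:phase} proves Theorem \ref{T:main}. It starts from an idea of \cite{Ag2}: insert a high power of a polynomial into a terminating stationary phase expansion, and compare the first term with the last. In \cite{Ag2} the polynomial is $x_n-|x'|^2$. We use all polynomials, and a dimension count then produces an algebraic equation for $M$. A Baire category argument deals with the lack of analyticity and uniformity.

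Section \ref{S:cycles} proves Theorem \ref{T:crit}. Once $M$ is known to be algebraic, necessity follows by combining Vassiliev's Picard--Lefschetz obstruction \cite{Vas2} with Deligne's semisimplicity theorem. This combination is due to Shan \cite{Sh}, who applied it to closed convex hypersurfaces. He also showed that the section volume is an entire function of $t$ when $\delta=0$. We use a residue formula instead, which gives the degree bound.

Section \ref{S:R3} proves Theorem \ref{T:R3}. It is related to the classical Kronecker--Castelnuovo theorem on surfaces with reducible tangent sections, and to Zak's classification of smooth surfaces with zero vanishing cycles \cite{Zak}. The intersection computation there is close to the one in \cite{Lv}.

\section{Examples}\label{S:ex}

In this section $n$ is odd, so $d$ is even.

\subsection{A first counterexample}

Let $M$ be the graph, over a small ball centered at $0$, of
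\begin{equation}\label{E:banana}
f(y)=y_1^2+(y_2-y_1^2)^2+y_3^2+\dots+y_d^2 .
\end{equation}
It is strictly convex since $D^2f(0)=2I$. It lies in no quadric since $x_n-f(x')$ is irreducible of degree four. The substitution $u=(y_1,y_2-y_1^2,y_3,\dots,y_d)$ preserves volume, and
$$
f(y)-\langle\xi,y\rangle=|u|^2-\xi_2u_1^2-\langle\xi,u\rangle .
$$
So the sublevel sets of $\varphi_b$ are ellipsoids in the variable $u$. With $\xi=\nabla f(b)$ and $\kappa_d$ the volume of the unit ball,
$$
V_b(t)=\kappa_d\,(1-\xi_2)^{-1/2}\,t^{d/2}.
$$
This already disproves Conjecture \ref{C:conj}.

\subsection{Proof of Theorem \ref{T:ex}}

Fix $a\in M$. After a rigid motion, $a=0$ and $\nu_a=(0,\dots,0,1)$. We may assume that $a$ corresponds to the parameter $u=0$ and that $q_0(0)=1$. Then $q_n$ is a quadratic form. It is positive definite because the curvature is positive, so we may take $q_n=|u|^2$.

Put $Q_i(s,u)=s^2q_i(u/s)$ and
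$$
J(s,u)=\frac12\det\frac{\partial(Q_0,\dots,Q_d)}{\partial(s,u_1,\dots,u_d)} .
$$
This is a homogeneous polynomial of odd degree $d+1$. By Euler's identity the Jacobian of $u\mapsto x'$ equals $J(1,u)q_0^{-d-1}$. Reflecting $x_1$ if necessary, we assume that it is positive at $0$. For small $t>0$,
$$
A(t):=A_M^a(t)=\int_{|u|^2\le tq_0(u)}J(1,u)\,q_0(u)^{-d-1}\,du .
$$
Substitute $u=\theta/s$ with $\theta\in S^{d-1}$ and $s>0$. The polynomial $Q_0(s,\theta)$ is monic and quadratic in $s$. Let $s_-<0<s_+$ be the roots of $Q_0(s,\theta)=1/t$. By homogeneity,
$$
A(t)=\int_{S^{d-1}}\int_{s_+}^\infty J(s,\theta)\,Q_0(s,\theta)^{-d-1}\,ds\,d\theta .
$$
Since $\partial s_+/\partial t=-t^{-2}/(s_+-s_-)$, we get
$$
A'(t)=t^{d-1}\int_{S^{d-1}}\frac{J(s_+,\theta)}{s_+-s_-}\,d\theta
=\frac{t^{d-1}}2\int_{S^{d-1}}\frac{J(s_+,\theta)-J(s_-,\theta)}{s_+-s_-}\,d\theta .
$$
The second equality comes from the change $\theta\mapsto-\theta$, using $s_\pm(-\theta)=-s_\mp(\theta)$ and the oddness of $J$.

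The last integrand is a symmetric polynomial of degree at most $d$ in $s_+,s_-$. The sum $s_++s_-$ does not depend on $t$, and $s_+s_-=Q_0(0,\theta)-1/t$. So the integrand is a polynomial in $1/t$ of degree at most $d/2\le d-1$. Hence $A$ is a polynomial.

To obtain the boundary of a closed convex set, take $f$ from (\ref{E:banana}) and a small $c>0$. The projective map $x\mapsto x/(c-x_n)$ sends $\{f(x')\le x_n<c\}$ onto a closed unbounded convex set. Its boundary has positive curvature, lies in no quadric, and has the quadratic parametrization
$$
u\mapsto\frac{(u_1,\,u_2+u_1^2,\,u_3,\dots,u_d,\,|u|^2)}{c-|u|^2},\qquad|u|^2<c .
$$
The theorem is proved. \epf

\subsection{Optimality in Theorem \ref{T:main} and Corollary \ref{C:quadric}}

Consider
$$
M=\{\sqrt{x_1}+\dots+\sqrt{x_n}=1,\ x_i>0\}.
$$
The left side has negative definite Hessian, so $M$ is strictly convex with positive curvature. The formulas $x_i=u_i^2$, with $u_n=1-u_1-\dots-u_d$, give a quadratic parametrization. Thus $M$ is integrable. If $P\ne0$ vanishes on $M$, then $P(u_1^2,\dots,u_n^2)$, as a polynomial in $n$ independent variables, is divisible by $1-u_1-\dots-u_n$. Being even in each variable, it is divisible by all $2^n$ polynomials $1\pm u_1\pm\dots\pm u_n$. So $\deg P\ge2^{n-1}$.

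Next consider, for small $u$,
$$
x'=\frac{u}{1+u_1^2},\qquad x_n=\frac{|u|^2}{1+u_1^2}.
$$
This hypersurface is integrable by Theorem \ref{T:ex}, and on it
$$
x_n=|x'|^2+x_1^2|x'|^2+O(|x'|^6).
$$
So its contact with $x_n=|x'|^2$ at $0$ is of order higher than three. Suppose that a polynomial $P$ of degree at most two vanishes on it. The terms of order at most three give $P=\alpha(x_n-|x'|^2)+\beta x_n^2$. The terms of order four give $\alpha x_1^2+\beta|x'|^2\equiv0$. Hence $P=0$.

\section{Stationary phase expansion}\label{S:phase}

A smooth function is {\it flat} at a point if it vanishes there with all its derivatives. We write $P_f(y)=P(y,f(y))$, and $\mathcal P_k$ for the space of real polynomials of degree at most $k$ on $\R^n$.

For $b\in B$ let $\mathfrak p_b$ be the set of real polynomials $P$ with $P_f$ flat at $b$. It is the kernel of a homomorphism into a ring of formal power series, so it is a prime ideal. It contains no non-zero polynomial in $x'$ alone, so its height is at most one. Therefore
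\begin{equation}\label{E:prime}
\mathfrak p_b=0\quad\mbox{or}\quad\mathfrak p_b=(F_b)\ \mbox{ with $F_b$ irreducible.}
\end{equation}

\subsection{The coefficients of the expansion}

Until Subsection \ref{S:end} we assume $D^2f>0$ on $\overline B$. We use the real form of the stationary phase method, in which positivity is available. For smooth $g$,
$$
E_g(b,\lambda):=\int_Bg(y)e^{-\lambda\varphi_b(y)}dy\sim\sum_{j\ge0}(L_jg)(b)\,\lambda^{-d/2-j},\qquad\lambda\to+\infty,
$$
locally uniformly in $b\in B$. Indeed, by the Morse lemma with parameters there are coordinates $u$ centered at $b$ with $\varphi_b=|u|^2$, and
$$
(L_jg)(b)=\frac{\pi^{d/2}}{4^jj!}\,\Delta_u^j\Big(g\,\Big|\det\frac{\partial y}{\partial u}\Big|\Big)\Big|_{u=0}.
$$
So $L_jg$ is smooth, does not depend on the choice of $B$, and is analytic wherever $f$ and $g$ are.

We have $E_1=\int_0^\infty e^{-\lambda t}dV_b(t)$. If $V_b$ is a polynomial for small $t$, then $E_1(b,\cdot)$ is a polynomial in $1/\lambda$ up to an exponentially small error. Thus integrability implies:
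\begin{equation}\label{E:pointwise}
\mbox{for each $b$, }\ (L_j1)(b)=0\ \mbox{ for all sufficiently large } j .
\end{equation}

Use $\xi=\nabla f(b)$ as coordinates on $B$, and write $\partial_i=\partial/\partial\xi_i$. Then $\partial_i\varphi_b(y)=b_i-y_i$ and $f(y)=f(b)+\langle\xi,y-b\rangle+\varphi_b(y)$. Hence
$$
E_{y_ig}=b_iE_g+\lambda^{-1}\partial_iE_g,\qquad
E_{fg}=f(b)E_g+\lambda^{-1}\sum_i\xi_i\partial_iE_g-\partial_\lambda E_g .
$$
These identities show that $\partial_iE_g$ and $\partial_\lambda E_g$ have locally uniform expansions. By integration, those expansions are the termwise derivatives of the expansion of $E_g$. With $L_{-1}=0$ we obtain
\begin{equation}\label{E:rec}
\begin{aligned}
L_j(y_ig)&=b_iL_jg+\partial_iL_{j-1}g,\\
L_j(fg)&=f(b)L_jg+\Big(\frac d2+j-1+\sum_i\xi_i\partial_i\Big)L_{j-1}g .
\end{aligned}
\end{equation}

\subsection{The order of contact}

Call $b$ a {\it terminating point} if there is $N$ such that $L_j1$ is flat at $b$ for all $j>N$.

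\begin{lemma}\label{L:contact}
Let $b$ be a terminating point and $P\in\mathcal P_k$. If $P_f=O(|y-b|^{2k+1})$, then $P\in\mathfrak p_b$.
\end{lemma}
\pf
Apply (\ref{E:rec}) to monomials and use induction on $l$. This shows that for $S\in\mathcal P_l$ the function $L_jS_f$ is flat at $b$ whenever $j>N+l$.

Suppose that $P_f$ vanishes at $b$ to the finite order $m$, with leading form $G\ne0$. Rescaling $y-b$ by $\lambda^{-1/2}$ gives, for every integer $r\ge1$,
$$
\lim_{\lambda\to\infty}\lambda^{d/2+mr}E_{P_f^{2r}}(b,\lambda)
=\int_{\R^d}G(v)^{2r}e^{-\frac12\langle D^2f(b)v,v\rangle}dv>0 .
$$
So $(L_{mr}P_f^{2r})(b)\ne0$, and therefore $mr\le N+2kr$. Letting $r\to\infty$ yields $m\le2k$. \epf

\subsection{Algebraicity near terminating points}

\begin{lemma}\label{L:alg}
If all points of $B$ are terminating, then $F_f\equiv0$ on $B$ for an irreducible polynomial $F$ of degree at most $2^d$.
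\end{lemma}
\pf
By Lemma \ref{L:contact}, the map sending $P\in\mathcal P_k$ to the $2k$-jet of $P_f$ at $b$ has kernel $\mathfrak p_b\cap\mathcal P_k$. Hence
$$
\dim\mathcal P_k/(\mathfrak p_b\cap\mathcal P_k)\le\binom{2k+d}{d}\sim\frac{2^dk^d}{d!},\qquad k\to\infty .
$$
Since $\dim\mathcal P_k$ grows like $k^{d+1}$, we have $\mathfrak p_b\ne0$. Put $D(b)=\deg F_b$, with $F_b$ as in (\ref{E:prime}). For large $k$ the left side equals
$$
\binom{k+n}{n}-\binom{k-D(b)+n}{n}\sim\frac{D(b)k^d}{d!},
$$
so $D(b)\le2^d$.

It remains to show that $F_b$ does not depend on $b$, up to a scalar. Fix $k=2^d$. The rank of the jet map is lower semicontinuous in $b$, and it is a strictly increasing function of $D(b)$. So the set $W$ on which $D(b)$ is maximal is open, and over $W$ the kernels $F_b\mathcal P_{k-D(b)}$ form a smooth subbundle of $W\times\mathcal P_k$.

Let $b\mapsto P_b$ be a smooth local section of this subbundle. Then
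$$
\partial_y^\alpha(P_b)_f\big|_{y=b}=0\quad\mbox{for all $\alpha$ and $b$.}
$$
Differentiating in $b_i$ shows that $\partial P_b/\partial b_i\in\mathfrak p_b$. A subbundle whose sections are preserved by differentiation is locally constant. Thus on a component $W'$ of $W$ we may take $F_b=F$ independent of $b$.

If $z\in B$ lies in the closure of $W'$, then $F_f$ is flat at $z$. By (\ref{E:prime}), $\mathfrak p_z=(F)$, so $z\in W'$. Hence $W'=B$. \epf

\subsection{End of the proof of Theorem \ref{T:main}}\label{S:end}

We now allow degenerate points.

\begin{lemma}\label{L:analytic}
Let $f$ be real analytic and $z\in B$. There are a ball $B'\ni z$ and $\varepsilon>0$ such that $V_b(t)$ is real analytic on $B'\times(0,\varepsilon)$. If $M$ is integrable, then $\partial_t^{N+1}V_b(t)\equiv0$ there for some $N$.
\end{lemma}
\pf
By strict convexity, the sets $\{\varphi_b\le t\}$ are compact in $B$ for $b$ near $z$ and small $t$. Moreover, $\varphi_b$ has positive derivative along rays from $b$. So the radial functions of these sets about $b$ are analytic in all variables, and $V_b(t)$ is analytic.

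If $M$ is integrable, the closed sets $\{b:\partial_t^{N+1}V_b\equiv0\mbox{ on }(0,\varepsilon)\}$ cover $B'$. By Baire's theorem one of them has interior, and by analyticity it is all of $B'$. \epf

Let $M$ be integrable. Let $Z\subset M$ be the closed set of points having no algebraic neighborhood in $M$. Then $M\setminus Z$ is real analytic, and by the identity theorem every connected open subset of it is algebraic.

\medskip
{\it Step 1. If a smooth function $g$ on an open set $O\subset M$ vanishes on $Z\cap O$, then it is flat at each point of $Z\cap O$.}

Suppose $dg(z)\ne0$ for some $z\in Z\cap O$. In a suitable neighborhood of $z$, the set $\{g\ne0\}$ is dense and has two components. Both avoid $Z$, so each is algebraic. The product of the two corresponding polynomials vanishes near $z$ on $M$, contrary to $z\in Z$. Thus the first derivatives of $g$ vanish on $Z\cap O$, and we can iterate.

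\medskip
{\it Step 2. Every non-degenerate point outside $Z$ is terminating.}

On a small ball around such a point the functions $L_j1$ are analytic. By (\ref{E:pointwise}) and Baire's theorem, there is $N$ such that all $L_j1$ with $j>N$ vanish on a common open subset. So they vanish on the whole ball.

\medskip
{\it Step 3. All points of $Z$ are degenerate.}

Otherwise $Z$ meets a ball $B$ with $D^2f>0$ on $\overline B$. Apply Baire's theorem and (\ref{E:pointwise}) to the locally compact space $Z\cap B$. We get a ball $B'\subset B$ meeting $Z$, and a number $N$, such that $L_j1=0$ on $Z\cap B'$ for all $j>N$. By Step 1 the points of $Z\cap B'$ are terminating. By Step 2 so are the other points of $B'$. Lemma \ref{L:alg} now gives $Z\cap B'=\emptyset$, a contradiction.

\medskip
{\it Step 4. $Z$ is empty.}

By Step 3, $Z\ne M$. Let $W$ be a component of $M\setminus Z$, and let $F$ be the irreducible polynomial generating the ideal of $W$. Denote by $K$ the Gaussian curvature, and put
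$$
R=\det\begin{pmatrix}D^2F&\nabla F\\ \nabla F^{T}&0\end{pmatrix}.
$$
The formula for the curvature of a level set gives
\begin{equation}\label{E:curv}
R^2=|\nabla F|^{2n+2}K^2\quad\mbox{on } W .
\end{equation}
Both $K$ and $\nabla F$ are non-zero on dense open subsets of $W$. So $F$ does not divide $R$.

If $Z\ne\emptyset$, then $W$ has a boundary point $z\in Z$. By Steps 3 and 1, $K$ is flat at $z$. By continuity, the identities $F=0$ and (\ref{E:curv}) hold for the Taylor series at $z$ along $M$. So $F$ and $R^2$ belong to $\mathfrak p_z$. By (\ref{E:prime}), $F$ divides $R$, a contradiction. Thus $M$ is algebraic and real analytic.

\medskip
{\it Step 5. There are no degenerate points.}

Let $z\in M$. By Lemma \ref{L:analytic}, $V_b(t)=\sum_{j\le N}c_j(b)t^j$ on $B'\times(0,\varepsilon)$, with continuous $c_j$. For $j<d/2$ the coefficient $c_j$ vanishes at non-degenerate points, hence everywhere. So $V_z(t)=O(t^{d/2})$.

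If $z$ were degenerate, then after a rotation we would have $\varphi_z(z+y)\le C(|y_1|^3+y_2^2+\dots+y_d^2)$ for small $y$. This gives $V_z(t)\ge ct^{1/3+(d-1)/2}$ with $c>0$, a contradiction.

\medskip
By Steps 2, 4 and 5, every point of $M$ is terminating. Assertions (a) and (b) follow from Lemmas \ref{L:contact} and \ref{L:alg} and the identity theorem. Together with Section \ref{S:ex}, this proves Theorem \ref{T:main} and Corollary \ref{C:quadric}. \epf

\section{Vanishing cycles}\label{S:cycles}

In this section $n$ is odd and $M$ is algebraic. Let $D\subset Y$ be the preimage of the hyperplane at infinity. Hyperplanes are understood to be complex and projective.

\begin{lemma}\label{L:generic}
A generic $a\in M$ has the following properties. It is a non-degenerate smooth point of $X$, near which $\pi$ is an isomorphism. The tangent hyperplane $T_a$ is transversal to $\pi$ at every point of $Y$ other than $a$. If $D$ has simple normal crossings, then $T_a$ is also transversal to the restriction of $\pi$ to each stratum of $D$.
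\end{lemma}
\pf
The dual variety $X^*$ is an irreducible hypersurface, because $M$ has non-degenerate points. By the biduality theorem \cite[Ch.~1]{GKZ}, a generic element of $X^*$ is tangent to the smooth part of $X$ at exactly one point.

Let $X^\circ$ be the set of smooth finite points of $X$ near which $\pi$ is an isomorphism. By generic smoothness, $Y\setminus\pi^{-1}(X^\circ)$ can be partitioned into finitely many smooth irreducible locally closed subvarieties $S$, each mapped submersively onto a smooth variety $\pi(S)$. In the normal crossing case we choose the partition to refine the strata of $D$.

A hyperplane which is not transversal to $\pi|_S$ belongs to the dual variety of $\overline{\pi(S)}$. This dual variety is irreducible and proper, and by biduality it differs from $X^*$. So it does not contain $X^*$, and $T_a$ avoids it for generic $a$. \epf

Fix such a point $a=(b,f(b))$, and put
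$$
\phi(x)=x_n-f(b)-\langle\nabla f(b),x'-b\rangle,\qquad H_t=\{\phi=t\}.
$$
By compactness of $Y$, the hyperplanes $H_t$ with small complex $t\ne0$ are transversal to $\pi$ everywhere, and to the strata of $D$ in the normal crossing case. In complexified Morse coordinates near $a$ we have $\phi=u_1^2+\dots+u_d^2$, and the vanishing cycle in $Y_{H_t}$ is $\delta_t=\sqrt t\,S^{d-1}$.

Let $\eta=x_1\,dx_2\wedge\dots\wedge dx_d$ and $\omega=d\eta$. With the appropriate orientation, for small $t>0$,
\begin{equation}\label{E:period}
V_b(t)=\int_{\delta_t}\eta,\qquad V_b'(t)=\int_{\delta_t}\frac{\omega}{d\phi}.
\end{equation}
These formulas extend $V_b$ holomorphically to a neighborhood of each such $t$.

\subsection{Sufficiency in Theorem \ref{T:crit}}

Fix a small $t_0>0$ and write $H=H_{t_0}$. For small $r>0$, the cycle $\tau=\bigcup_{|t-t_0|=r}\delta_t$ represents the image of $\delta_{t_0}$ under Leray's tube homomorphism
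$$
H_{d-1}(Y_H;\Q)\to H_d(Y\setminus Y_H;\Q).
$$
So $\tau$ is homologous to zero if $\delta_{t_0}$ is. By (\ref{E:period}) and Cauchy's formula,
\begin{equation}\label{E:tube}
\int_\tau\frac{\omega}{(\phi-t_0)^{d+1}}=\pm\oint\frac{V_b'(t)\,dt}{(t-t_0)^{d+1}}=\pm\frac{2\pi i}{d!}\,V_b^{(d+1)}(t_0).
\end{equation}

The form on the left has no pole at infinity. Indeed, $z_0=1/(\phi-t_0)$ and $z_i=x_i/(\phi-t_0)$, $1\le i\le d$, are affine coordinates on $\CP^n\setminus H$, and in them the form equals
$$
\sum_{i=0}^d(-1)^iz_i\,dz_0\wedge\dots\wedge\widehat{dz_i}\wedge\dots\wedge dz_d .
$$
Its pull-back to $Y\setminus Y_H$ is holomorphic of top degree, hence closed. So (\ref{E:tube}) vanishes.

Thus $V_b^{(d+1)}(t)=0$ for generic $b$ and small $t>0$. By the analyticity in Lemma \ref{L:analytic}, the same holds for all $b$. So $M$ is integrable and $\deg A_M^a\le d$.

\subsection{Necessity in Theorem \ref{T:crit}}

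Let $M$ be integrable. It is algebraic by Theorem \ref{T:main}. The rest of the argument follows \cite{Vas2,Sh}. After further blowing up we may assume that $D$ has simple normal crossings. This is harmless, since the relation $\delta=0$ pushes forward to the original desingularization.

Let $U\subset\C^d\times\C$ be the Zariski open set of those $(\xi,p)$ for which the hyperplane $x_n=\sum\xi_ix_i+p$ is transversal to $\pi$ and to the strata of $D$. Take $H=H_{t_0}$ as base point and write $\delta=\delta_{t_0}$. The pairs $(Y_H,Y_H\cap D)$ form a locally trivial family over $U$. So $\Gamma=\pi_1(U,H)$ acts compatibly on $H_{d-1}(Y_H\setminus D;\Q)$ and on $H_{d-1}(Y_H;\Q)$.

Let $\sigma\in\Gamma$ be the loop $\{H_t:|t|=t_0\}$. By Lemma \ref{L:generic} and the Picard--Lefschetz formula \cite{AGV}, on both spaces
\begin{equation}\label{E:PL}
\sigma\gamma=\gamma\pm\langle\gamma,\delta\rangle\,\delta,
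\end{equation}
where $\langle\cdot,\cdot\rangle$ is the intersection number.

A class $\gamma\in H_{d-1}(Y_H\setminus D;\Q)$ defines a holomorphic germ $I_\gamma(\xi,p)=\int_\gamma\eta$ at $H$. Its analytic continuation along $g\in\Gamma$ is $I_{g\gamma}$. By (\ref{E:period}) and Lemma \ref{L:analytic}, $\partial_p^{N+1}I_\delta$ vanishes at the real points near $H$, hence identically. Therefore $\partial_p^{N+1}I_{g\delta}=0$ for every $g\in\Gamma$.

So $I_{g\delta}$ is a polynomial in $p$. It is unchanged by continuation along $\sigma$, since only $p$ varies along that loop. As $I_\delta(H)=V_b(t_0)\ne0$, formula (\ref{E:PL}) gives
\begin{equation}\label{E:iso}
\langle g\delta,\delta\rangle=0\quad\mbox{for all } g\in\Gamma .
\end{equation}

Deligne's theorem \cite[Th\'eor\`eme 4.2.6]{De} says that the monodromy representation on the rational homology of the fibers of a smooth projective morphism, over a smooth connected algebraic base, is semisimple. So the span $\mathcal V$ of $\Gamma\delta$ in $H_{d-1}(Y_H;\Q)$ has an invariant complement $\mathcal V'$.

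Suppose $\delta\ne0$ in $H_{d-1}(Y_H;\Q)$. For $\gamma\in\mathcal V'$ we have $\sigma\gamma-\gamma\in\mathcal V\cap\mathcal V'=0$, so $\langle\gamma,\delta\rangle=0$ by (\ref{E:PL}). Together with (\ref{E:iso}), this makes $\delta$ orthogonal to all of $H_{d-1}(Y_H;\Q)$, contradicting Poincar\'e duality. Theorem \ref{T:crit} is proved. \epf

\section{Surfaces in $\R^3$}\label{S:R3}

We prove Theorem \ref{T:R3}. If $M$ lies in a quadric, that quadric is smooth because $M$ has non-degenerate points, and we take $Y=X$. If $M$ lies in a Steiner surface, we take $Y=\CP^2$. In both cases a smooth $Y_H$ is a conic, so $H_1(Y_H;\Q)=0$. By Theorem \ref{T:crit}, $M$ is integrable.

Conversely, let $M$ be integrable. By Theorem \ref{T:main}, $\deg X\le4$. Choose a generic $a\in M$. For small $t>0$ the curve $Y_{H_t}$ is smooth, and it is connected by Bertini's theorem. By Theorem \ref{T:crit}, the circle $\delta_t$ separates it.

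The curve $Y_{H_0}$ has a node at $a$ and no other singularity. Topologically it is obtained from $Y_{H_t}$ by collapsing $\delta_t$. Hence
$$
Y_{H_0}=C_1+C_2,
$$
where $C_1,C_2$ are smooth irreducible curves meeting only at $a$, transversally.

The two branches $u_1=\pm iu_2$ at $a$ are complex conjugate. So the plane curves $\pi(C_1)$ and $\pi(C_2)$ are conjugate and have the same degree $e$. The map $\pi$ is birational on each $C_i$, being an isomorphism near $a$. Writing $h=C_1+C_2$, we get
$$
h\cdot C_i=e,\qquad C_i^2=e-1,\qquad \deg X=h^2=2e .
$$
Thus $e\le2$. If $e=1$, then $X$ is a quadric.

Let $e=2$. Then $C_1$ is a smooth rational curve with $C_1^2=1$. A smooth projective surface containing a smooth rational curve of positive self-intersection is rational \cite[Prop.~V.4.3]{BHPV}. Hence $H^1(Y,\mathcal O_Y)=0$. The exact sequence
$$
0\to\mathcal O_Y\to\mathcal O_Y(C_1)\to\mathcal O_{\CP^1}(1)\to0
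$$
shows that $|C_1|$ has no base points and defines a morphism $\beta:Y\to\CP^2$. It is birational because $C_1^2=1$.

Next, $(C_1-C_2)\cdot h=0$ and $(C_1-C_2)^2=0$. By the Hodge index theorem $C_1$ and $C_2$ are numerically equivalent, and on a rational surface this implies linear equivalence. Therefore $\pi^*\mathcal O(1)\cong\beta^*\mathcal O(2)$.

Every section of $\beta^*\mathcal O(2)$ is the pull-back of a quadratic form. So $\pi=Q\circ\beta$, where $Q$ is given by four quadratic forms. They have no common zero, since the corresponding sections have none on $Y$ and $\beta$ is onto. The map $Q$ is birational onto $X$ because $\pi$ is. Thus $X$ is a Steiner surface. \epf

\section{Concluding remarks}

For $n\ge5$, Theorem \ref{T:crit} characterizes the integrable hypersurfaces, but we do not have an explicit list of them. Such a list must contain more than the quadratically parametrized ones, as the following example shows.

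For odd $n\ge5$ take $y\in\R^{n-3}$ with $y_1>0$, take $v\in\R^2$, and put
$$
f(y,v)=|y|^2+\frac{|v|^2}{y_1}.
$$
At $b=(y^0,v^0)$ we have $\varphi_b=|y-y^0|^2+|v-y_1v^0/y_1^0|^2/y_1$, so $D^2f>0$. Integrating first in $v$ gives, for small $t$,
$$
V_b(t)=\pi\int_{|y-y^0|^2\le t}y_1\,(t-|y-y^0|^2)\,dy=c_n\,y_1^0\,t^{d/2}.
$$
So the graph of $f$ is an integrable hypersurface of degree three.

A quadratically parametrized $M$ of positive curvature, however, has even degree. To see this, use the normalization of Section \ref{S:ex} at a generic point $a$, and let $Q=(Q_0:\dots:Q_n)$. Any preimage of $a$ under $Q$ is a singular point of the complex quadric $Q_n=0$, so it is the point $u=0$. Thus $Q$ is birational, and the real points of $X$ outside a proper subvariety have real preimages. The form $Q_n+\varepsilon Q_0$ is positive definite for small $\varepsilon>0$. Hence a generic real line close to the hyperplane $x_n=-\varepsilon$ contains no real point of $X$, and $\deg X$ is even.

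In $\R^3$, the integrable surfaces of the maximal degree $2^{n-1}$ are exactly those lying in birational images of $\CP^{n-1}$ under quadratic maps without base points. We do not know whether the same holds for $n\ge5$.

\end{document}
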